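\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\gl}{\mathrm{gl}_1}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Sq}{Sq}

\title{On the periods of the even and odd Khovanov spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sarkar--Scaduto--Stoffregen associate to a link $L$ a sequence of spectra $\X_l(L)$, $l\geq 0$, which refine even and odd Khovanov homology alternately. Rajapakse showed that this sequence need not have period $2$, and asked whether it has period $4$. We prove that no period works for all knots, and that no two of the $\X_l$ are the same knot invariant. More precisely, for every $N$ we construct a knot whose spectra $\X_l$ and $\X_{l'}$ are equivalent in the lowest quantum grading exactly when $l\equiv l' \pmod{2^N}$.
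\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Khovanov homologies}
Khovanov's categorification of the Jones polynomial \cite{Kh} has a companion, the odd Khovanov homology of Ozsv\'ath--Rasmussen--Szab\'o \cite{ORS}. The two theories coincide modulo $2$. Putyra \cite{Put} obtained both from a single \emph{unified} complex over $\Z[\xi]/(\xi^2-1)$, by setting $\xi=1$ and $\xi=-1$.

\subsection{Khovanov homotopy types}
Lipshitz--Sarkar \cite{LS} lifted the even theory to a stable homotopy type. Building on \cite{LLS}, Sarkar--Scaduto--Stoffregen \cite{SSS} made it the first term of a sequence of link invariants $\X_l(L)=\bigvee_j\X^j_l(L)$, $l\geq 0$, where $j$ is the quantum grading. The cohomology of $\X_l(L)$ is even or odd Khovanov homology according to the parity of $l$, and they conjectured that the homotopy type also depends only on this parity.

Rajapakse \cite[Theorem 1.1]{Raj} disproved the conjecture by showing that $\X_0\not\simeq\X_2$ and $\X_1\not\simeq\X_3$ for the torus knot $T_{3,4}$. The proof uses a formula for $\Sq^2$, which also recovers operations of Sch\"utz \cite{Sch}; see \cite{Kar,Joh} for subsequent work on these operations. The operation $\Sq^2$ has period $4$ in $l$ \cite[Theorem 1.7]{Raj}, and \cite[Question 1.8]{Raj} asks whether the same is true of $\X^j_l(L)$ itself. Our main theorem shows that every power of $2$ occurs as the period, with no repetition inside a period.

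\begin{theorem}\label{main}
For every $N\geq 0$ there are a knot $K$ and a quantum grading $j$ such that, for all $l,l'\geq 0$,
\[
\X^j_l(K)\simeq\X^j_{l'}(K)\quad\Longleftrightarrow\quad l\equiv l'\pmod{2^N}.
\]
One can take $j$ to be the lowest grading in which these spectra are not contractible.
\end{theorem}

This extends Rajapakse's two non-equivalences to all pairs of indices.

\begin{corollary}\label{distinct}
If $l\neq l'$, then $\X_l^j(K)\not\simeq\X^j_{l'}(K)$ for some knot $K$ and some $j$. In particular, there is no $p>0$ such that $\X^j_l(K)$ depends only on $l \bmod p$ for all knots $K$ and all $j$.
\end{corollary}

The knot has to depend on $N$, and no other periods can occur, because of the following instance of James periodicity \cite{Jam}.

\begin{proposition}\label{james}
If $L$ has a diagram with $n$ crossings, then $\X^j_{l+2^n}(L)\simeq\X^j_l(L)$ for all $j$ and $l$.
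\end{proposition}

\subsection{Thom spectra}
We prove Theorem \ref{main} by making the $\X^j_l(K)$ into wedges of Thom spectra, which we then compare using Adams operations. This last step follows the treatment of stunted projective spaces by Atiyah \cite{At} and Adams \cite{Ad}. The growth of the period comes from the familiar fact that squaring a homology class raises the order of its Bockstein; see Browder \cite{Br} and, for $K$-theory, McClure \cite{BMMS}.

The construction of the knots also draws on earlier ideas. In the extreme quantum grading of a diagram, the Khovanov spectrum is governed by the independent sets of a chord diagram, by work of Gonz\'alez-Meneses--Manch\'on--Silvero \cite{GMS} and Cantero Mor\'an--Silvero \cite{CS}. We work above that grading and use long twist regions to cancel everything lower. Such twists appear in Rozansky's projectors \cite{Roz} and in the colored spectra of \cite{LOS,Wil}. The wires of Section \ref{wires} were suggested by Rozansky's projector onto tangles with no through strands.

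Our knots are very large, and we leave the following open.

\begin{question}
How fast does the largest period among knots with $n$ crossings grow with $n$?
\end{question}

\section{Outline of argument and review of $\X_l$}

The argument has four steps.
\begin{enumerate}
\item To a diagram $D$ with some marked crossings we attach a cubical complex $Y(D)$ of resolutions that are unlinks, and a class $t_D\in H^1(Y(D);\Z/2)$ (Section \ref{flat}).
\item We map certain iterated mapping tori $Z_r$ into complexes $Y(D)$ (Section \ref{tori}).
\item We realize any finite complex mapping to $Y(D)$ in the lowest quantum grading of a knot (Section \ref{realization}).
\item We show that changing $l$ twists the Adams operations by the line bundle of $t_D$, and that this twisting has large order on $Z_r$ (Sections \ref{ktheory} and \ref{proofs}).
\end{enumerate}

Let $C_2=\{1,\xi\}$. We recall the unified complex from \cite[\S2.3]{SSS}. At a vertex $v$ of the cube of resolutions it has the $\Z[C_2]$-algebra generated by the circles, with relations $a^2=0$ and $ab=\xi ba$. A merge identifies two generators, and a split into $a_1,a_2$ is left multiplication by $a_1+\xi a_2$. These maps are multiplied by a $C_2$-valued $1$-cochain $\epsilon$ so that all squares commute. The value of $\delta\epsilon$ on a square depends only on its configuration of circles and oriented arcs. On a \emph{ladybug} square, where two interlaced arcs lie on one circle, it is $1$ for one relative orientation of the arcs and $\xi$ for the other. We use the unnormalized quantum grading: a monomial of degree $i$ at $v$ has
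\[
q=|v|+\#\{\text{circles}\}-2i=j-n_++2n_-,
\]
where $n_\pm$ count the positive and negative crossings.

Let $R=\Sph[C_2]$. An $R$-module is a spectrum with an action of $C_2$, and equivalences are detected on underlying spectra. All colimits are homotopy colimits. With $V$ the sign representation, put
\[
M(l)=(M\wedge S^{lV-l})_{hC_2}.
\]
The unified spectrum $\X_u(L)$ of \cite{SSS} is the total cofiber of a coherent cube of $R$-modules, and its cellular cochain complex is the unified complex. The cube has one copy of $R$ for each monomial. Its maps are box maps in which a negatively signed sub-box acts by $\xi$. The spectrum $\X_l(L)$ is defined by letting such a sub-box reflect $l$ coordinates instead \cite[Remark 5.6]{SSS}, \cite[\S13]{Raj}. Smashing the first cube with $S^{lV}$ and dividing by $C_2$ produces the second, so
\begin{equation}\label{twist}
\X^j_l(L)\simeq\X^j_u(L)(l).
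\end{equation}

Let $P=BGL_1R$ be the space of $R$-modules equivalent to $R$. Then $\pi_1P=\{\pm1,\pm\xi\}$, and the exponent of $\xi$ defines $t\in H^1(P;\Z/2)$. For a map $M\colon B\to P$, each $M(l)$ is a stable spherical fibration of rank zero over $B$, and $(\colim_BM)(l)$ is its Thom spectrum $B^{M(l)}$ \cite{ABGHR}.

\section{Marked diagrams and flat faces}\label{flat}

A \emph{marked diagram} is a link diagram $D$ with a chosen set $E$ of crossings. A \emph{state} is a subset $\sigma\subset E$, whose elements are said to be \emph{on}; the other marked crossings are \emph{off}. Let $D_\sigma$ be the diagram obtained by giving the $1$-resolution to the crossings that are on and the $0$-resolution to those that are off. The marked crossings determine disjoint bands on the link $D_\emptyset$, and $D_\sigma$ is the result of surgery on the bands in $\sigma$. Every link with finitely many disjoint bands arises in this way. We do not require bands to respect orientations.

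Taking total cofibers in the unmarked directions gives a cube $\sigma\mapsto F^q(\sigma)$ of $R$-modules, with maps $F^q(\tau)\to F^q(\sigma)$ for $\sigma\subset\tau$. Up to suspension, $F^q(\sigma)$ is $\X_u(D_\sigma)$ in unnormalized grading $q-|\sigma|$, and the total cofiber of $F^q$ is $\X_u(D)$ in grading $q$. Define
\[
\mu(\sigma)=\min\{q: F^q(\sigma)\not\simeq 0\}.
\]
A crossingless circle splits the cube into two copies of the cube without it, in gradings shifted by $\pm1$. Adding one therefore lowers $\mu$ by $1$. If $D_\sigma$ is an unlink with $c$ components, then
\begin{equation}\label{unlink}
\mu(\sigma)=|\sigma|-c-n_+(D_\sigma)+2n_-(D_\sigma),
\end{equation}
and $F^{\mu(\sigma)}(\sigma)$ is a suspension of $R$. Here $n_\pm$ do not depend on the orientation, because all linking numbers vanish.

\begin{definition}
An edge $\sigma\subset\sigma\cup\{e\}$ is \emph{flat} if $D_\sigma$ bounds a union of disjoint discs containing the band $e$. Let $Y(D)\subset[0,1]^E$ be the union of the faces all of whose vertices are unlinks and all of whose edges are flat.
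\end{definition}

For example, a band that cuts a small trivial circle off an unlink gives a flat edge. The complex $Y(D)$ depends only on the isotopy class of the link $K=D_\emptyset$ with its bands, so we also write $Y(K,E)$.

\begin{lemma}\label{iso}
Along a flat edge $\mu$ is constant, and the map of $F^\mu$ is an equivalence.
\end{lemma}

\begin{proof}
The link $D_{\sigma\cup\{e\}}$ is an unlink with one more component than $D_\sigma$, and the two can be oriented compatibly. So \eqref{unlink} gives the first claim. The cofiber of the map belongs to the diagram in which $e$ is unresolved. This is an unlink with as many components as $D_\sigma$. In it $e$ is negative, since its oriented resolution is the $1$-resolution. By \eqref{unlink} the cofiber vanishes below grading $\mu+2$.
\end{proof}

The cohomology of $F^\mu$ is thus a local system of free $\Z[C_2]$-modules of rank one on $Y(D)$. The exponent of $\xi$ in its monodromy defines $t_D\in H^1(Y(D);\Z/2)$. Resolving some marked crossings restricts $Y(D)$ and $t_D$ to a face of the cube.

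\begin{lemma}\label{moves}
The class $t_D$ is unchanged by adding a crossingless circle, and by Reidemeister moves of types I and II away from the marked crossings.
\end{lemma}

\begin{proof}
In the lowest grading, right multiplication by the new circle is an isomorphism of local systems. Invariance under the two moves is proved by cancelling acyclic subcomplexes and quotient complexes defined by conditions at the move \cite{ORS,SSS}. These are acyclic for each state separately, and the resulting isomorphisms commute with the maps of the marked edges.
\end{proof}

Our basic example is the \emph{hexagon}. Start with the unit circle. For $i\in\Z/6$ draw a chord $c_i$ from angle $(60i-40)^\circ$ to angle $(60i+40)^\circ$, inside the circle for even $i$ and outside for odd $i$. Regard the chords as marked crossings whose $0$-resolutions give the circle. Only consecutive chords are interlaced. The states $v_i=\{c_i,c_{i+1}\}$ have one circle and the states $w_i=\{c_{i-1},c_i,c_{i+1}\}$ have two. So the edges $v_{i-1}\subset w_i\supset v_i$ form a loop $h$ in $Y$.

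\begin{lemma}\label{hexagon}
The class $t_D$ of the hexagon is nonzero on $h$.
\end{lemma}

\begin{proof}
A monomial of degree one at $\{c_i\}$ maps to $\epsilon(\{c_i\},v_{i-1})$ times the generator of lowest grading at $v_{i-1}$, and to $\epsilon(\{c_i\},v_i)$ times the one at $v_i$. These two elements have the same image at $w_i$. Hence the monodromy is
\[
\prod_i\epsilon(\{c_i\},v_{i-1})\,\epsilon(\{c_i\},v_i)=\prod_i\delta\epsilon([\emptyset,v_i]),
\]
since each edge $[\emptyset,\{c_i\}]$ occurs twice on the right. The six squares are ladybugs. In three of them the inner arc comes first counterclockwise, and in the other three the outer arc does. These are the two relative orientations, so the product is $\xi^3=\xi$.
\end{proof}

\section{Isotopies and mapping tori}\label{tori}

\begin{lemma}\label{isotopy}
Let $E$ be a finite set of disjoint bands on a knot $K$. Let $\varphi$ be a diffeomorphism of $S^3$ that permutes the bands and is isotopic to the identity through diffeomorphisms preserving $K$. Then $E$ lies in a finite set $E'$ of disjoint bands for which the inclusion $i\colon Y(K,E)\to Y(K,E')$ is homotopic to $i\circ\varphi$.
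\end{lemma}

\begin{proof}
Regard bands as thin neighborhoods of framed arcs, and consider ordered systems of disjoint bands. A \emph{move} replaces a band $\alpha$ by a disjoint band $\alpha'$, where $\alpha$ and $\alpha'$ are parallel strips in a wider band that misses the rest of the system. By isotopy extension, this relation persists under small perturbations of all the arcs.

A system and any sufficiently close system can be moved, one band at a time, to the same parallel copy. So the equivalence classes generated by moves are open, and isotopic systems are related by finitely many moves. Apply this to $E$ and $\varphi(E)$. Perturb the intermediate arcs to be disjoint from each other and from $E$, and let $E'$ consist of all the bands used.

Each system in the sequence is isotopic to $E$, so it gives an embedding $Y(K,E)\to Y(K,E')$. For a single move, change the coordinates at $(\alpha,\alpha')$ linearly from $(x,0)$ to $(x,x)$ to $(0,x)$. This homotopy stays in $Y(K,E')$. Indeed, when one of $\alpha,\alpha'$ is on, turning on the other cuts off a trivial circle, and this circle does not affect the flatness of other edges.
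\end{proof}

Let $Z_0$ be the Klein bottle, and let $Z_{r+1}$ be the mapping torus of the map exchanging the factors of $Z_r\times Z_r$. Then $H_1(Z_{r+1})\cong H_1(Z_r)\oplus\Z$. So $H_1(Z_r)$ has a unique nonzero torsion element, represented by the fiber circle in any of the copies of $Z_0$.

\begin{proposition}\label{family}
For every $r$ there are a marked diagram $D$ and a map $f\colon Z_r\to Y(D)$ such that $f^*t_D$ is nonzero on the torsion element of $H_1(Z_r)$.
\end{proposition}

\begin{proof}
Place the hexagon in a horizontal plane. Let $\varphi$ be inversion in the unit sphere followed by reflection in the vertical plane at angle $30^\circ$. This is a half-turn of $S^3$, whose axis meets the horizontal plane in two points of the unit circle. We may draw the chords so that $\varphi(c_i)=c_{1-i}$. Then $\varphi$ acts on $h$ by a reflection.

Attach a $\varphi$-invariant band $a$ with one half twist to the unit circle, along the upper half of the axis. Surgery on $a$ gives an unknot $K$. Regard $a,c_0,\dots,c_5$ as bands on $K$. The states containing $a$ reproduce the hexagon, so $h$ lies in the resulting complex $Y$. Now $\varphi$ acts freely on $K$, so it preserves the orientations of both $S^3$ and $K$. As $K$ is unknotted, $\varphi$ is isotopic to the identity as a diffeomorphism of the pair. After adding bands, Lemma \ref{isotopy} extends $h$ over the mapping torus of the reflection, which is $Z_0$.

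Suppose we have a map $Z_r\to Y(K,E)$ with $K$ unknotted. Isotope the bands into a small ball meeting $K$ in a trivial arc. Put two copies of this ball on a round circle, exchanged by a half-turn that rotates the circle. Connected sum with an unlink preserves flatness, so the new complex contains $Y(K,E)\times Y(K,E)$, and the half-turn exchanges the factors. Lemma \ref{isotopy} gives a map from $Z_{r+1}$, again for bands on an unknot.

Along the loop representing the torsion class, only the six bands of one hexagon vary. Let $\sigma$ be the set of other bands that are on. The link at $\sigma$, with these six bands, is isotopic to the hexagon together with crossingless circles. Make this isotopy. Draw the remaining bands as thin strips attached to this picture, using the dual bands for those in $\sigma$, each with its marked crossing at one end. This is our diagram $D$. Resolving these crossings according to $\sigma$ leaves fingers that retract by moves of types I and II. Lemmas \ref{moves} and \ref{hexagon} finish the proof.
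\end{proof}

\section{Realizing Thom spectra by knots}\label{realization}

\begin{theorem}\label{realize}
Let $(B,B_0)$ be a finite CW pair with $B$ connected, let $D$ be a marked diagram, and let $f\colon B\to Y(D)$ be a map. There are a knot $K$, integers $j,d$, and a map $M\colon B\to P$ with $M^*t=f^*t_D$, such that
\[
\X_u^j(K)\simeq\Sigma^d\cofib\bigl(\colim_{B_0}M\to\colim_BM\bigr)
\]
and $\X_u(K)$ vanishes in lower gradings.
\end{theorem}

The proof occupies this section. The difficulty is that other states of $D$ may have smaller $\mu$ than the ones we want. We remove their contribution by three substitutions of tangles, which produce marked diagrams $D_1,D_2,D_3$ with functions $\mu_1,\mu_2,\mu_3$.

\subsection{Reduction to a subcomplex}
Triangulate $(B,B_0)$, with vertex set $A$, so that after a homotopy $f$ maps each simplex $\alpha$ into a face of $Y(D)$. Let $Y_\alpha$ be the smallest such face. Embed $B$ in $[0,1]^A$ by scaling barycentric coordinates to have maximum $1$. Then $\alpha$ becomes a union $I_\alpha$ of faces. The cubical complex $I=\bigcup_\alpha Y_\alpha\times I_\alpha$ retracts linearly onto the graph of $f$. The same holds for the union $I_0$ over simplices of $B_0$. Replace $(B,B_0)$ by the equivalent pair
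\[
(I\times\{0\}\cup I_0\times[0,1],\ I_0\times\{1\}).
\]
Adding to $D$ a separate circle with one marked chord multiplies $Y(D)$ by $[0,1]$ and pulls back $t_D$. So we may assume that $B$ is a cubical subcomplex of $Y(D)$, and that $B_0$ is the part where one coordinate $z\in E$ equals $1$.

Let $\mu_0$ be the value of $\mu$ on $B$. Fix $n\geq1$ with $\mu(\sigma)>\mu_0-2n$ for all states $\sigma$.

\subsection{Bridges}
At each $e\in E$, take the $0$-resolution and connect its two arcs by $n$ parallel strips, called \emph{bridges}. Put $n+1$ marked crossings in series on each bridge. One is a \emph{joint}, which breaks the strip when it is off. The other $n$ are \emph{cuts}, which break it when they are on. Call the result $D_1$.

A state $\rho$ of $D_1$ has an \emph{effective state} $\rho'$ of $D$, consisting of those $e$ that have an unbroken bridge. The resolution at $\rho$ is $D_{\rho'}$ with extra crossingless circles. A bridge with $b\geq1$ breaks contributes $b-1$ circles, and $b\geq 1$ unbroken bridges at $e$ contribute $b-1$ circles. Therefore
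\begin{equation}\label{mu1}
\mu_1(\rho)=\mu(\rho')+2\,\#\{\text{bridges whose joint and some cut are on}\}.
\end{equation}

For one $e$, let $\Gamma$ be an edge path that starts with all cuts on and all joints off, turns off the cuts one by one, and then turns on the joints one by one. Identifying $[0,1]$ with $\Gamma$ carries $B$ homeomorphically onto a cubical subcomplex $B_1\subset\Gamma^E$. The image of $B_0$ is the part where the last joint at $z$ is on.

\begin{lemma}\label{robust}
We have $\mu_1=\mu_0$ at the vertices of $B_1$, and $\mu_1>\mu_0-2n$ everywhere. If $\rho$ differs from a vertex of $B_1$ at fewer than $n$ crossings, then $\mu_1(\rho)\geq\mu_0$.
\end{lemma}

\begin{proof}
At either end of $\Gamma$, fewer than $n$ changes cannot alter the effective state. So $\rho'$ is a vertex of the smallest face of $B$ containing the given vertex of $B_1$. All three claims now follow from \eqref{mu1}.
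\end{proof}

\subsection{Nodes}
Let $T$ be a large integer, to be chosen below. A \emph{node} is a circle with disjoint chords of the following kinds, regarded as marked crossings as in the hexagon.
\begin{itemize}
\item \emph{Bits}: parallel vertical chords inside the circle.
\item A \emph{guard}: $T$ nested chords outside, each enclosing just the upper ends of all the bits.
\item \emph{Sensors}: for each bit, some nested chords outside, each enclosing the lower end of that bit and no other end of a bit.
\end{itemize}
The guard is interlaced with every bit, and a sensor is interlaced only with its own bit. Surgery on $i$ chords gives $i+1-2c$ circles, where the integer $c\geq0$ is zero exactly when no two of them are interlaced. We call $c$ the \emph{defect}.

For each marked crossing $x$ of $D_1$, take a node with two bits $x^0,x^1$. Delete from the sphere a small disc around an auxiliary sensor of $x^1$. This leaves a tangle with four ends. Say that a resolution of this tangle is \emph{effectively on} if the $0$-resolution of the deleted sensor closes its arcs into two circles rather than one. We compute its defect using the same closure. When the defect is zero, it is effectively on exactly when $x^1$ is on. Substitute this tangle for $x$, so that being effectively on corresponds to the $1$-resolution of $x$.

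Next add $n$ separate nodes, called \emph{controllers}, each with one bit for every face of $B_1$. Say that a controller bit $b$ \emph{conflicts} with $x^\varepsilon$ if the coordinate $x$ is identically $1-\varepsilon$ on the face $b$. For every conflicting pair, give each of its two bits a new sensor. Call the result $D_2$. A state $\rho$ of $D_2$ has an effective state $\rho'$ of $D_1$, and counting circles gives
\begin{equation}\label{mu2}
\mu_2(\rho)=\mu_1(\rho')-n+2\sum_{\text{nodes}}c.
\end{equation}

\subsection{Wires}\label{wires}
For each conflicting pair, drag its two sensors over the diagram until they face each other in a small rectangle. Each trails four parallel strands. Avoid the other marked crossings, the other rectangles, and the regions enclosed by guards. Arrange that on each side of the rectangle the sensor gives the matching $(12)(34)$ when off and $(14)(23)$ when on.

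Replace the contents of the rectangle by the \emph{wire}
\[
(e_1e_2e_1)\bigl((e_2e_3e_2)(e_1e_2e_1)\bigr)^T.
\]
Here each letter is a marked crossing on four strands, whose $0$-resolution is the Temperley--Lieb generator shown and whose $1$-resolution is the identity. Each parenthesized triple is a \emph{block}. Its two outer letters are called bits. Replace the band of its middle letter by $T$ parallel copies, called a guard, and say that this letter is on if some copy is on. Call the result $D_3$. The \emph{defect} of a wire is $c=\sum\lfloor i/2\rfloor$, where $i$ runs over the lengths of the maximal runs of letters that are on.

Close a wire at both ends by $(14)(23)$. Up to closed circles, $e_1$ and $e_3$ turn either matching into $(12)(34)$, while $e_2$ turns either into $(14)(23)$. A circle appears exactly when the matching is unchanged. The indices in the word alternate in parity, so each run of odd length produces one circle. Each crossing that is on in a guard, after the first, produces one more. Hence
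\begin{equation}\label{closure}
\#\{\text{crossings on}\}-\#\{\text{circles of the closure}\}=2c-1.
\end{equation}

Call a resolved wire \emph{split} if no strand joins its two sides. Its two matchings then give effective states of the two sensors. If also $c=0$, these are the states of the first and last letters. When all wires are split we get an effective state $\rho'$ of $D_2$, and \eqref{closure} gives
\begin{equation}\label{mu3}
\mu_3(\rho)=\mu_2(\rho')+c_1+2\sum_{\text{wires}}c.
\end{equation}
The constant $c_1$ is the number of wires plus the number of type II moves that retract the dragged strands. Put $q_0=\mu_0-n+c_1$.

Neither $q_0$ nor the diagram outside the guards and rectangles depends on $T$. Inside a guard, the number of closed circles is at most the number of crossings that are on. So by \eqref{closure} there is a constant $c_2$, independent of $T$, such that every generator of the complex of $D_3$ satisfies
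\begin{equation}\label{crude}
q\geq 2\sum_{\text{wires}}c-c_2.
\end{equation}
Choose $T\geq2$ with $2T-c_2>q_0$.

\subsection{The lowest grading}
A \emph{clause} is the set of bits of one node or one block. The clauses partition the bits. A state is \emph{admissible} if every clause has a bit on. It is \emph{faultless} if no two interlaced chords of a node and no two adjacent letters of a wire are on. In this definition the end letters of a wire stand for the sensors they replace.

In an admissible state, any guard crossing that is on creates a fault. Also, an admissible wire of defect zero has one of its end letters on. Indeed, if the first letter is off, then the third is on, the fourth is off, the sixth is on, and so forth.

\begin{lemma}\label{lowest}
An admissible state $\rho$ has $\mu_3(\rho)\geq q_0$, with equality exactly when it is faultless.
\end{lemma}

\begin{proof}
Each block $e_2e_3e_2$ has an outer letter on. If both neighbors of that letter are off, the resolution contains $e_1e_3$ and the wire is split. So a wire that is not split contains $T$ disjoint adjacent pairs of letters that are on. Its defect is at least $T$, and $\mu_3(\rho)>q_0$ by \eqref{crude}.

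Suppose that all wires are split. Let $\rho''$ be the effective state of $D_1$, and let $\Delta$ be the sum of the defects of all wires and nodes. Then $\Delta=0$ exactly when $\rho$ is faultless. By \eqref{mu2} and \eqref{mu3},
\[
\mu_3(\rho)-q_0=\mu_1(\rho'')-\mu_0+2\Delta.
\]
This is positive if $\Delta\geq n$. If $\Delta<n$, some controller has defect zero and so do all of its wires. Let $b$ be one of its bits that is on. The sensors of $b$ are off, so the sensors at the other ends of their wires are on. Thus if $x$ is identically $\varepsilon$ on $b$ and the node of $x$ has defect zero, then $x^{1-\varepsilon}$ is off and $x^\varepsilon$ is on. It follows that $\rho''$ differs from a vertex of $b$ in at most $\Delta$ places. Now apply Lemma \ref{robust}.
\end{proof}

Let $\cC$ be the poset of admissible faultless states. For $\sigma\in\cC$, let $p(\sigma)$ be the face on which the coordinate $x$ is $0$, is $1$, or is free, according as $\sigma$ contains only $x^0$, only $x^1$, or both. Conflicting bits are never both on, so $p(\sigma)$ is a face of $B_1$.

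\begin{lemma}\label{quillen}
The map $p$ induces a homotopy equivalence $|\cC|\to B_1\cong B$. The same holds over $B_0$.
\end{lemma}

\begin{proof}
Factor $p$ by forgetting the wires and then the controllers. If neither of two conflicting bits is on, the allowed states of their wire form the face poset of an arc. If exactly one is on, there is a single allowed state. Over a face $\beta$ of $B_1$, the allowed states of a controller are the nonempty sets of faces of $B_1$ containing $\beta$, and these form a simplex. So both maps have contractible fibers. For each map, the preimage of the set of elements above a given one deformation retracts to the fiber over it, by turning off the extra bits. Quillen's Theorem A \cite{Qu} applies.
\end{proof}

\begin{lemma}\label{monodromy}
The linear extension of the inclusion of $\cC$ maps $|\cC|$ into $Y(D_3)$. The pullback of $t_{D_3}$ corresponds under $p$ to $t_D|_B$.
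\end{lemma}

\begin{proof}
Call a state \emph{sound} if it is faultless, its guards are off, each wire has a letter on in some block $e_2e_3e_2$, and no bridge has $x^1$ on for both its joint and a cut. States in $\cC$ are sound, and so is any state between two sound states. The wires of a sound state $\rho$ are split. Its effective state $\bar\rho$ of $D$ consists of those $e$ having a joint $x$ with $x^1$ on. Its link is $D_{\bar\rho}$ with extra trivial circles, and $\mu_3(\rho)-q_0=\mu(\bar\rho)-\mu_0$.

Follow the band of an edge between sound states back through the three substitutions. In each tangle it either changes a matching, and is then isotopic to the band of the crossing that was replaced, or changes the number of closed circles by one. In the second case $\bar\rho$ and hence $\mu_3$ are unchanged, so it cuts off a trivial circle. We conclude that if $\rho\subset\tau$ are sound and $[\bar\rho,\bar\tau]\subset B$, then $[\rho,\tau]\subset Y(D_3)$. For $\sigma\subset\tau$ in $\cC$, both $\bar\sigma$ and $\bar\tau$ are vertices of the smallest face of $B$ containing $p(\tau)$. This proves the first claim. It also shows that $\sigma\mapsto\bar\sigma$ is homotopic to $p$.

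For $\sigma\in\cC$, obtain $\sigma_1$ from $\sigma$ by keeping only the bits $x^1$ of joints and the bits in the first block $e_2e_3e_2$ of each wire. Let $\sigma_2$ consist of $x^1$ for the first joint $x$ of each $e\in\bar\sigma$, and one fixed bit in the last block $e_2e_3e_2$ of each wire. The four states
\[
\sigma\ \supset\ \sigma_1\ \subset\ \sigma_1\cup\sigma_2\ \supset\ \sigma_2
\]
are sound, have the same effective state of $D$, and are monotone in $\sigma$. They give a homotopy in $Y(D_3)$ from the inclusion to $\sigma\mapsto\sigma_2$. The latter map takes values in a face whose free coordinates are indexed by $E$. The marked diagram of this face differs from $D$ by crossingless circles and type II moves. Lemma \ref{moves} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
Mark only the bits of $D_3$, and let $G^q$ be the resulting cube. Suppose that some clause has no bit on. Then its guard can be removed by $T$ moves of type I, each of which removes a negative crossing. Resolve all other crossings in any way. By \eqref{unlink} and \eqref{crude}, the resulting diagram contributes only in gradings at least $2T-c_2>q_0$. So $G^q$ vanishes at such a state for $q\leq q_0$.

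By Lemma \ref{lowest}, it follows that $G^q=0$ for $q<q_0$ and that $G^{q_0}$ is supported on $\cC$. On $\cC$ it agrees with the part of the full cube in which all guards are off. By Lemmas \ref{iso}, \ref{quillen} and \ref{monodromy}, this restriction is a suspension of a local system $M\colon B\simeq|\cC|\to P$ with $M^*t=t_D|_B$.

A cube that vanishes at the empty state has total cofiber the suspension of its colimit over the nonempty states. Applying this to each clause, the total cofiber of $G^{q_0}$ is a suspension of its colimit over the admissible states. Among these, $\cC$ is closed under taking subsets, so extension by zero from $\cC^{\mathrm{op}}$ is a left Kan extension. The total cofiber is therefore a suspension of $\colim_BM$.

Let $x$ be the last joint at $z$. The states of $\cC$ with $x^0$ off are exactly those over $B_0$. So giving $x^0$ its $1$-resolution yields a link diagram $D'$ that has the required cofiber in grading $q_0$ and nothing below.

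It remains to obtain a knot. If $D'$ has several components, two of them border a common region. Join them there by a strip with $s$ crossings in series, each of which breaks the strip when off. This lowers the number of components by one. A state with $i<s$ of these crossings on is $D'$ with $s-1-i$ extra circles, so it vanishes below grading $q_0-s+1+2i$. The state with all of them on vanishes below $s$ minus a constant. For large $s$, only the empty state contributes in gradings at most $q_0-s+1$, and it contributes the same $R$-module as before, in that top grading. Repeat until one component remains.
\end{proof}

\section{Adams operations}\label{ktheory}

Let $KU$ denote $2$-complete complex $K$-theory. For odd $k$, the operation $\psi^k$ is an $E_\infty$ automorphism of $KU$ \cite{GH}.

\subsection{Thom classes}
Theorem \ref{realize} tells us only the class $M^*t$ and not the map $M$. The next result shows that this is enough.

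\begin{proposition}\label{thom}
Let $M\colon Z\to P$ be a map from a finite complex, and let $\Lambda$ be the complexification of the real line bundle classified by $M^*t$. For $m\geq0$, the spherical fibration $M(l+2m)-M(l)$ has a Thom class $U$ in $KU$ such that, for odd $k>0$,
\[
\psi^kU=\kappa^mU,\qquad \kappa=(1+\Lambda+\dots+\Lambda^{k-1})/k.
\]
\end{proposition}

\begin{proof}
Replacing $M$ by $M\wedge S^{lV-l}$ does not change $M^*t$, so assume $l=0$. For a virtual representation $W$ of rank zero, a class $a\in KU^0(BC_2^W)$ is an equivariant map $S^W\to KU$, where $C_2$ acts trivially on $KU$. It induces a natural map
\[
a_M\colon(M\wedge S^W)_{hC_2}\longrightarrow KU\wedge M_{hC_2}.
\]
For a family $M$, this is a class in $KU^0$ of the Thom spectrum of $(M\wedge S^W)_{hC_2}-M_{hC_2}$. The assignment $a\mapsto a_M$ preserves sums, products and $\psi^k$. It preserves Thom classes, as one sees on a fiber $M=R$.

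Let $\chi\in KU^0(BC_2)$ be the class of $V\otimes\mathbb C$. The standard Thom class for $W=2mV-2m$ is multiplied under $\psi^k$ by $((1+\chi+\dots+\chi^{k-1})/k)^m$. So it suffices to prove that $\chi_M=\Lambda$. We do this for the universal family, regarding $\chi_M$ as a map $u\colon P\to GL_1KU$.

First, $u$ is an infinite loop map. The $\infty$-category of $R$-modules is freely generated by the symmetric monoidal groupoid $BC_2$ as a presentably symmetric monoidal stable $\infty$-category \cite[\S4.8]{Lur}. The transformation $\chi_M$ is an automorphism of the symmetric monoidal functor $M\mapsto KU\wedge M_{hC_2}$. Its restriction to $BC_2$ is the infinite loop map $\chi\colon BC_2\to BU(1)\to GL_1KU$. By the universal property, the automorphism is symmetric monoidal. Restricting it to $P$ proves the claim.

Let $\widetilde P$ be the universal cover of $P$. Multiplication gives an equivalence $BC_2\times BO(1)\times\widetilde P\to P$. The map $u$ is $\chi$ on the first factor. It is trivial on the second, where $M$ is $R$ smashed with a family of spheres. It remains to show that it is trivial on $\widetilde P$. There it is given by a map of spectra
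\[
g=\tau_{\geq2}\Sigma\,\gl R\longrightarrow\gl KU.
\]
Since $\pi_2g$ is finite, $\pi_2KU=\Z_2$ and $\pi_3KU=0$, this map lifts to $\tau_{\geq4}\gl KU$. By Adams--Priddy \cite{AP}, the latter is equivalent to $\tau_{\geq4}KU$; see also \cite{Rez}. The map $[g,\tau_{\geq4}KU]\to[g,KU]$ is injective, because $g$ is $1$-connected and $\Sigma^{-1}\tau_{\leq2}KU$ has no homotopy above degree $1$.

The $K(1)$-localization of a spectrum depends only on its underlying pointed space \cite{Bou,Kuh}. Thus $L_{K(1)}\gl R\simeq L_{K(1)}R$. As $KU$ is $K(1)$-local, we get
\[
[g,KU]\cong[\Sigma R,KU]=\pi_1KU\oplus\pi_1KU=0.\qedhere
\]
\end{proof}

\subsection{The line bundle on $Z_r$}
Let $\Lambda_r$ be the line bundle on $Z_r$ whose first Chern class is the unique nonzero torsion class. Any class in $H^1(Z_r;\Z/2)$ that is nonzero on the torsion of $H_1$ has nonzero integral Bockstein, so its complexified line bundle is $\Lambda_r$. In particular, $\Lambda_{r+1}$ restricts to $\Lambda_r\boxtimes\Lambda_r$ on $Z_r\times Z_r$.

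\begin{proposition}\label{order}
There is an odd $k>1$ such that, for every $r\geq1$, there is a homomorphism $\phi_r\colon KU^0(Z_r)\to\Z/2^{r+1}$ with $\phi_r\psi^k=\phi_r$ and $\phi_r(\Lambda_r-1)$ odd.
\end{proposition}

\begin{proof}
For $s\geq1$ let $W_s=S^{-1}\cup_{2^s}e^0$. Then $KU^0(W_s)=\Z/2^s$, with trivial Adams operations. A map $y\colon W_s\to KU\wedge X$ induces $y^*\colon KU^0(X)\to\Z/2^s$. For finite $X$, every homomorphism arises this way, by the universal coefficient theorem. If $\psi^ky\simeq y$, then $y^*\psi^k=y^*$.

Write $QX=S^1_+\wedge_{C_2}(X\wedge X)$, with the antipodal action on $S^1$. Thus $Q(Z_{r+})=(Z_{r+1})_+$. Let $a,b$ be the cells of $W_s$, with $\partial b=2^sa$. The chain complex of $QW_s$ is the cone of $1-\mathrm{swap}$ on that of $W_s\wedge W_s$. We mark its shifted generators with bars. Then
\[
\partial(ab)=-2^saa,\qquad\partial(ba)=2^saa,\qquad\partial\overline{aa}=2aa.
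\]
So the cycles of degree $-1$ have basis $z=ab+2^{s-1}\overline{aa}$, $z'=ba-2^{s-1}\overline{aa}$. Moreover,
\[
\partial(bb)=2^s(z+z'),\qquad\partial\overline{ab}=-\partial\overline{ba}=z-z'.
\]
Hence $H_{-1}(QW_s)=\Z/2^{s+1}$. The homology is finite and lies in degrees $-2,-1,0$, so the cohomology lies in degrees $-1,0,1$. It follows that $KU^0(QW_s)=H^0(QW_s)=\Z/2^{s+1}$. By the Wang sequence, this group maps onto $KU^0(W_s\wedge W_s)=\Z/2^s$.

Choose $\iota_s\colon W_{s+1}\to KU\wedge QW_s$ with $\iota_s^*$ an isomorphism. We claim that for $s\geq2$ it can be chosen to come from a map $W_{s+1}\to QW_s$. In that range the identity of $W_s$ has order $2^s$, so $2^s$ kills $\pi_{-1}(W_s\wedge W_s)$. The kernel of $1-\mathrm{swap}=2$ on $\pi_{-2}(W_s\wedge W_s)=\Z/2^s$ has order $2$. The Wang sequence now shows that $2^{s+1}$ kills $\pi_{-1}QW_s$. The Hurewicz map is onto in degree $-1$, since the bottom cell has dimension $-2$. A lift of a generator of $H_{-1}$ therefore extends over $W_{s+1}$, which proves the claim.

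We have $KU^0(Z_0)=\Z_2\oplus\Z/2$, with torsion generated by $\Lambda_0-1$. Choose $y_0\colon W_1\to KU\wedge Z_{0+}$ with $y_0^*(1)=0$ and $y_0^*(\Lambda_0)=1$. Using the $E_\infty$ structure of $KU$, define $y_{r+1}$ as the composite
\[
W_{r+2}\xrightarrow{\iota_{r+1}}KU\wedge QW_{r+1}\xrightarrow{1\wedge Qy_r}KU\wedge Q(KU\wedge Z_{r+})\longrightarrow KU\wedge(Z_{r+1})_+.
\]
If $x'\in KU^0(Z_{r+1})$ restricts to $x\boxtimes x$, then restriction to $W_{r+1}\wedge W_{r+1}$ shows that $y_{r+1}^*(x')\equiv y_r^*(x)^2\pmod 2$. So for every $r$, $y_r^*(1)$ is even and $y_r^*(\Lambda_r)$ is odd.

The group $[W_2,KU\wedge Z_{1+}]$ is finite, so $y_1$ is fixed by some power $\psi^k$ of $\psi^3$ with $k>1$. All later steps commute with $\psi^k$, because $\iota_s$ comes from a stable map for $s\geq2$. So $\psi^k$ fixes $y_r$ for all $r\geq1$. Take $\phi_r=y_r^*$.
\end{proof}

\section{Computing the periods}\label{proofs}

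We use tom Dieck's logarithm \cite{tD,Rez}. For a finite complex $Z$ and a unit $x\in KU^0(Z)$, put $a(x)=\lambda^2(x)/x^2$ and
\[
\ell(x)=\sum_{i\geq1}\frac{2^{i-1}}{i}\,a(x)^i.
\]
The series converges $2$-adically and commutes with $\psi^k$. Formally it is $\frac12\log(x^2/\psi^2x)$. The identity $a(xy)=a(x)+a(y)-2a(x)a(y)$ gives $\ell(xy)=\ell(x)+\ell(y)$.

We can compute $\ell(\kappa)$ in the torsion-free ring $\Z_2[\Lambda]/(\Lambda^2-1)$. There $\psi^2\kappa=1$, and $\kappa$ takes the values $1$ and $1/k$ at $\Lambda=1$ and $\Lambda=-1$. Hence
\begin{equation}\label{log}
\ell(\kappa)=\gamma\,(\Lambda-1),\qquad\gamma=\tfrac14\log(k^2)\in\Z_2,
\end{equation}
and $\gamma\neq0$ for $k>1$.

\begin{proof}[Proof of Theorem \ref{main}]
For $N=0$ take the unknot. Let $N\geq1$. Take $k$ from Proposition \ref{order}, and let $v$ be the $2$-adic valuation of $\gamma$. Put $r=N+v$ and $Z=Z_r$. Let $\mathcal G=[Z,BGL_1\Sph]$ be the finite group of stable spherical fibrations of rank zero over $Z$. If $\eta\in\mathcal G$ has a Thom class $U$ in $KU$, put
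\[
e(\eta)=\phi_r\bigl(\ell(\psi^kU/U)\bigr)\bmod 2^{N-1+v}.
\]
This is independent of $U$, because $\phi_r\psi^k=\phi_r$. It is a homomorphism on the subgroup of fibrations that have Thom classes. Let $H\subset\mathcal G$ be its kernel.

Choose an integer $d_\eta$ for each $\eta\in\mathcal G$, depending only on the coset $\eta+H$. Take these integers large, with the values on different cosets differing by more than $\dim Z$. Represent $\eta$ by a fibration with fiber $S^{d_\eta-1}$, and let $B_\eta$ be its fiberwise unreduced suspension. The two polar sections of $B_\eta$ are homotopic, since $d_\eta>\dim Z$. Glue the $B_\eta$ together along their south polar sections. This gives a pair $(B,Z)$ with the homotopy type of a finite CW pair.

Apply Theorem \ref{realize} to the composite $B\to Z\to Y(D)$, using the map of Proposition \ref{family}. We obtain $K$, $j$, $d$ and $M$. Put $\nu_l=M(l)|_Z\in\mathcal G$. By \eqref{twist} and excision onto the northern hemispheres,
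\begin{equation}\label{wedge}
\Sigma^{-d}\X_l^j(K)\simeq\bigvee_{\eta\in\mathcal G}\Sigma^{d_\eta}Z^{\eta+\nu_l}.
\end{equation}
This is not contractible, and the lower gradings vanish.

We claim that $\nu_{l'}-\nu_l\in H$ exactly when $l\equiv l'\pmod{2^N}$. If $l'-l$ is odd, then $w_1(\nu_{l'}-\nu_l)=M^*t|_Z\neq0$, so there is no Thom class. If $l'-l=2m\geq0$, then Proposition \ref{thom} and \eqref{log} give
\[
e(\nu_{l'}-\nu_l)=m\gamma\,\phi_r(\Lambda_r-1).
\]
Since $\phi_r(\Lambda_r-1)$ is odd, this vanishes exactly when $2^{N-1}$ divides $m$. The claim follows.

If $\nu_{l'}-\nu_l\in H$, the wedges \eqref{wedge} for $l$ and $l'$ differ by a reindexing within each coset. So they are equivalent.

Conversely, suppose that they are equivalent, and put $i=d_{-\nu_l}$. The wedge for $l$ has the summand $\Sigma^iZ_+$. It therefore has a map to $S^i$ that is onto on $H_i$, and so does the wedge for $l'$. Only the summands with $\eta\in-\nu_l+H$ have cells of dimension $i$, and in each of them $H_i$ is generated by a fiber sphere. For one such $\eta$ we thus get a map $Z^{\eta+\nu_{l'}}\to S^0$ of odd degree on the fibers. Its composite with the unit of $KU$ is a Thom class fixed by $\psi^k$. Hence $\eta+\nu_{l'}\in H$, and so $\nu_{l'}-\nu_l\in H$.
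\end{proof}

\begin{proof}[Proof of Corollary \ref{distinct}]
Apply Theorem \ref{main} with $2^N>|l-l'|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{james}]
The case $n=0$ is clear, so let $n\geq1$ and $p=2^n$. The $R$-module $X=\X_u^j(L)$ has free cells in $n+1$ consecutive dimensions. So the map $X\to X\wedge S^{(n+1)V}$ is null. Therefore the projection $X\wedge S^n_+\to X$ has a section, where $C_2$ acts antipodally on $S^n$. Multiplication in the Clifford algebra on $n$ generators gives an equivariant bundle isomorphism $S^n\times pV\cong S^n\times\mathbb R^p$. The composite
\[
X\wedge S^{pV}\longrightarrow X\wedge S^n_+\wedge S^{pV}\cong X\wedge S^n_+\wedge S^p\longrightarrow X\wedge S^p
\]
induces $\pm1$ on homology, because $S^n$ is connected. It is thus an equivalence of $R$-modules, and \eqref{twist} gives the result.
\end{proof}

\end{document}
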